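# The error of Feynman's prescription of disregarding the Pauli principle in a confined Dirac sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho, Nogami and Tomio found that the second-order energy shift of a one-dimensional bag changes when the Pauli principle is disregarded in intermediate states. We determine this discrepancy without expanding in the perturbation, for any mass, any smooth binding potential and any space dimension $d$. With the Dirac sea counted down to depth $\Lambda$, it is asymptotically one half of the level density at that depth times a phase-space variance of the perturbation. For $d\ge2$ we assume that periodic billiard orbits in the bag have measure zero, as they do in a sphere. In one dimension the discrepancy is finite, independent of the mass, and absent at every order above the second. In three dimensions it diverges as $(\Lambda^2/2\pi^2)\int[(\phi-\bar\phi)^2+\mathbf A^2/3]\,d^3x$ for electromagnetic potentials $\phi,\mathbf A$. We also prove the second-order failure that was conjectured for the spherical bag.

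## I. Introduction

In his theory of positrons Feynman noted that virtual processes forbidden by the exclusion principle cancel among themselves, so that intermediate states may be summed without restriction [1]. Coutinho, Nogami and Tomio (CNT) tested this prescription on a one-dimensional bag in a uniform electric field [2]. They computed the second-order energy shift with the Pauli principle (method I) and without it (method II), and the answers differed. They argued that the same should happen for other potentials, with additional binding forces, and in three dimensions.

Cavalcanti solved the massless example and showed that method II reproduces the exact one-particle levels [3]. Coutinho *et al.* extended his solution to any electrostatic potential, and identified method I with field theory and method II with hole theory [4]. Solomon wrote the second-order difference as a positive sum over transitions across a cutoff. He showed that it is nonzero for a pure gauge potential in one dimension, and he related the disagreement to the Schwinger term [5]. That a filled sea produces such anomalous terms has long been known [6]. These studies of the discrepancy give no general formula for it, and they leave the three-dimensional conjecture open.

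The purpose of this paper is to obtain such a formula. We define both methods at finite coupling and show that their difference comes from levels near the bottom of the counted sea. There it is fixed by a sum rule that contains no energy denominators.

Section II defines the two methods and states the results. Section III derives the formula from four properties of the deep levels. Section IV verifies these in one dimension and treats all orders of perturbation theory. Section V deals with higher dimensions, and Sec. VI contains a summary and discussions. A Weyl law needed in Sec. V is derived in the Appendix.

## II. Feynman's prescription

Let the bag be a bounded domain $\Omega\subset\mathbb R^d$ with a smooth wall and outward normal $\mathbf n$. With $\hbar=c=1$ we take

$$H=H_0+V(x),\qquad H_0=\boldsymbol\alpha\cdot\mathbf p+U(x),\tag{1}$$

with the boundary condition

$$\mathcal B\psi=\psi,\qquad \mathcal B=-i\beta\,\boldsymbol\alpha\cdot\mathbf n .\tag{2}$$

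The spinors have $D=2^{[(d+1)/2]}$ components. The Hermitian matrices $U$ and $V$ are smooth up to the wall, and $U$ contains the mass and any binding potential. We make two assumptions.

1. On the wall $V$ commutes with $\mathcal B$. For $V=\phi+\boldsymbol\alpha\cdot\mathbf A+\beta S$ this allows every electrostatic potential $\phi$, and requires $\mathbf A\cdot\mathbf n=S=0$ on the wall.
2. If $d\ge2$, the periodic billiard orbits in $\Omega$ have measure zero in phase space. This holds in a sphere, where periodicity requires the angle of incidence to be a rational multiple of $\pi$. It also holds in convex domains with analytic wall [7].

The operator $H_0$ is self-adjoint on the $H^1$ spinors obeying Eq. (2), and its spectrum is discrete [8]. Write $H_0|j\rangle=\epsilon_j|j\rangle$, with $j\in\mathbb Z$ and the levels in nondecreasing order. Under a bounded Hermitian perturbation the ordered levels move continuously, by at most its norm. Along a linear path they obey the Hellmann-Feynman formula piecewise [9]. Let $\eta_j$ be the level of $H$ that continues $\epsilon_j$.

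For an energy interval $I$ let $P_I$ be the spectral projector of $H_0$. We denote by $\eta_j^I$, for $\epsilon_j\in I$, the ordered eigenvalues of $P_IHP_I$ on the range of $P_I$.

The levels $j\le j_F$ are occupied, with $j_F$ fixed. CNT fill the sea and one positive level. Whenever we expand in $V$ we assume $\epsilon_{j_F}<\epsilon_{j_F+1}$. We count the particles in $J=\{j\le j_F:\epsilon_j>-\Lambda\}$ and then let $\Lambda\to\infty$.

*Method I.* The deeper levels are occupied and hence inaccessible. The counted fermions take their ground state in the remaining space, with energy shift

$$W(\Lambda)=\sum_{j\in J}(\zeta_j-\epsilon_j),\qquad \zeta_j=\eta_j^{(-\Lambda,\infty)} .\tag{3}$$

The expansion of $W$ is the many-fermion perturbation series, in which every intermediate state obeys the Pauli principle.

*Method II.* Each particle may use all intermediate states, so that

$$W'(\Lambda)=\sum_{j\in J}(\eta_j-\epsilon_j).\tag{4}$$

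Feynman's prescription asserts that $X(\Lambda)=W'(\Lambda)-W(\Lambda)$ tends to zero. The first-order terms cancel identically. The second-order term is the quantity studied by CNT, in the form given in Ref. [5]:

$$X^{(2)}(\Lambda)=\sum_{j\in J}\ \sum_{\epsilon_k\le-\Lambda}\frac{|V_{kj}|^2}{\epsilon_j-\epsilon_k}.\tag{5}$$

For a unit vector $\xi$ let $\Gamma_\xi=(1-\boldsymbol\alpha\cdot\xi)/2$, the projector on massless negative-energy spinors. For a matrix function $B(x,\xi)$ let $\overline B$ be the mean of $(2/D)\,\mathrm{tr}(\Gamma_\xi B)$ over $\Omega\times S^{d-1}$. Define the level density and the variance by

$$\rho=\frac D2\,\frac{|\Omega|\,|S^{d-1}|}{(2\pi)^d}\,\Lambda^{d-1},\qquad \sigma^2=\overline{(V-\overline V)\Gamma_\xi(V-\overline V)} .\tag{6}$$

*Result 1.* For $V$ of any strength,

$$\lim_{\Lambda\to\infty}\frac{X(\Lambda)}{\rho}=\frac{\sigma^2}{2}.\tag{7}$$

For $V=\phi+\boldsymbol\alpha\cdot\mathbf A+\beta S$ we have $\Gamma_\xi V\Gamma_\xi=(\phi-\xi\cdot\mathbf A)\Gamma_\xi$. Hence

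$$X(\Lambda)=\frac{\rho}{2|\Omega|}\int_\Omega\Big[(\phi-\bar\phi)^2+\frac{\mathbf A^2}{d}\Big]dx+o(\Lambda^{d-1}).\tag{8}$$

The prefactor is $1/2\pi$, $\Lambda/4\pi$ and $\Lambda^2/2\pi^2$ for $d=1,2,3$.

*Result 2.* For $d=1$, $X^{(2)}(\Lambda)\to\rho\sigma^2/2$, and $X^{(n)}(\Lambda)\to0$ at every order $n\ge3$.

For $d\ge2$ the denominators in Eq. (5) can be arbitrarily small, so the second order needs a separate statement. Let $X_M^{(2)}(\Lambda)$ be the mean of $X^{(2)}$ over $[\Lambda-M,\Lambda+M]$.

*Result 3.* Let $d\ge2$ and let $V=\phi$ be nonconstant. Then $\liminf_{\Lambda\to\infty}X_M^{(2)}/\rho>0$ for all large $M$. For the three-dimensional spherical bag of radius $a$, with $U=\beta m$ and $V=\lambda z$,

$$X^{(2)}_M(\Lambda)=\frac{2\lambda^2a^5\Lambda^2}{15\pi}\,\big[1+O(1/M)+o(1)\big].\tag{9}$$

Throughout, $o(\cdot)$ refers to $\Lambda\to\infty$ with all else fixed. Constants $C$, and those in $O(\cdot)$, are independent of $\Lambda$ and $M$.

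## III. A sum rule for the Pauli-violating terms

We use four properties of the spectrum, which are proved in Secs. IV and V. In them $K$ is any bounded interval. The operator $B=B_0(x)+\Lambda^{-1}\sum_iB_i(x)p_i$ has smooth matrix coefficients, and its symbol is $B_0+\sum_iB_i\xi_i$.

- **(P1)** At most $C(1+E)^{d-1}$ levels satisfy $\big||\epsilon_j|-E\big|\le1$.
- **(P2)** For large $\Lambda$, the number of levels with $\epsilon_j+\Lambda\in K$ is $\rho|K|+O(\rho)$, with a constant independent of $K$.
- **(P3)** $\sum_{\epsilon_j+\Lambda\in K}(B_{jj}-\overline B)=o(\rho)$.
- **(P4)** $\eta_j-\epsilon_j\to\overline V$ as $j\to-\infty$.

We first show that $V$ changes $|H_0|$ only a little. Spinors obeying Eq. (2) satisfy $\|\boldsymbol\alpha\cdot\mathbf p\,\psi\|^2=\|\nabla\psi\|^2+\frac12\int_{\partial\Omega}h|\psi|^2$, where $h$ is the sum of the principal curvatures [8]. We polarize this identity and turn the surface term into a volume integral by Gauss's theorem. For $T=|H_0|$ or $|H|$ this gives

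$$\langle Tw|T\psi\rangle=\langle\nabla w|\nabla\psi\rangle+O\big(\|w\|_1\|\psi\|+\|w\|\,\|\psi\|_1\big),\tag{10}$$

where $\|\cdot\|_1$ is the $H^1$ norm. In particular $\|\psi\|_1\le C(\|T\psi\|+\|\psi\|)$.

*Lemma 1.* Let $T,T'\ge0$ satisfy Eq. (10). Let $Y(x)$ be a smooth matrix that maps the domain of $T$ into that of $T'$, and let $Y^\dagger$ do the reverse. Then, with $1(\cdot)$ denoting spectral projectors,

$$\|1(T'\ge E')\,Y\,1(T\le E)\|\le \frac{C}{E'-E},\qquad E'>E\ge0.\tag{11}$$

*Proof.* Call the norm $y$. We may assume $E'-E\ge1$. Take unit vectors $w'$ and $\psi$ in the ranges of the left and right projectors, and put $w=T'^{-2}w'$. Then

$$\langle w'|Y\psi\rangle-\langle w|YT^2\psi\rangle=\langle T'w|T'Y\psi\rangle-\langle TY^\dagger w|T\psi\rangle .$$

Apply Eq. (10) on the right. The terms containing both $\nabla w$ and $\nabla\psi$ cancel. Since $\|w\|\le E'^{-2}$, $\|w\|_1\le C/E'$ and $\|\psi\|_1\le CE'$, the rest is $O(1/E')$. Thus $y\le (E/E')^2y+C/E'$, which gives Eq. (11). ∎

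Assumption 1 allows us to take $Y=V$ and $T=T'=|H_0|$. Equation (11) and its adjoint then imply

$$\sum_{k:\ ||\epsilon_k|-|\epsilon_j||\ge r}|V_{kj}|^2\le\frac{C}{(1+r)^2}.\tag{12}$$

*Lemma 2.* Let $I'$ be obtained from $I$ by discarding the levels at or below an energy $\mu<0$. For $j\le j_F$ with $\epsilon_j\in I'$,

$$|\eta^I_j-\eta_j^{I'}|\le\frac{C}{(1+|\epsilon_j-\mu|)^2}.\tag{13}$$

If instead the levels above $\mu$ are discarded, the bound holds with an added term $C/(1+|\epsilon_j|)$.

*Proof.* Put $r=|\epsilon_j-\mu|$ and $v=\|V\|$. The left side is at most $2v$, so we may take $r$ large. Let $P=P_{I'}$ and $Q=P_I-P$. On the range of $P_I$ consider

$$H_s=H_0+PVP+QVQ+s(PVQ+QVP),\qquad 0\le s\le1 .$$

The perturbation has norm at most $v$. The $j$th level $E(s)$ runs from $\eta_j^{I'}$ to $\eta_j^I$, because for $r>2v$ no level of the decoupled $Q$ block can reach it. Its normalized eigenvector satisfies

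$$E'(s)=2\,\mathrm{Re}\langle Q\psi|V|P\psi\rangle,\qquad\|(H_0-\epsilon_j)\psi\|\le2v .$$

Write $\psi=\psi'+\psi''$, where $\psi'$ is the part with $|H_0-\epsilon_j|\le r/2$. Then $\|\psi''\|\le4v/r$ and $Q\psi'=0$. Therefore

$$|E'(s)|\le2|\langle Q\psi''|V|\psi'\rangle|+C/r^2 .$$

The values of $|H_0|$ in $\psi'$ and in the negative-energy part of $Q\psi''$ are separated by at least $r/2-C$. By Lemma 1 that part contributes $O(r^{-2})$. A part of nonnegative energy occurs only in the second case, and its norm is at most $2v/|\epsilon_j|$. Integration over $s$ completes the proof. ∎

We now prove Result 1. Adding a constant to $V$ does not change $X$, so we set $\overline V=0$.

*Reduction to a window.* Fix $M\ge2$ and let $I=(-\Lambda-M,-\Lambda+M]$. For $\mu\in I$ let $r(\mu)$ be one plus the distance from $\mu$ to the nearer end of $I$. Lemma 2 and (P4) give

$$\delta_j\equiv\eta_j^I-\epsilon_j=O\big(r(\epsilon_j)^{-2}\big)+o(1).\tag{14}$$

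Define

$$F(\mu)=\sum_{\epsilon_j\in I,\ \epsilon_j>\mu}(\delta_j-V_{jj}).\tag{15}$$

Let $I_+$ be the upper half of $I$. Taking the trace of $P_{I_+}HP_{I_+}$ shows that $F(-\Lambda)=\sum_{\epsilon_j\in I_+}(\eta_j^I-\eta_j^{I_+})$.

Compare this with $X=\sum_{j\in J}(\eta_j-\zeta_j)$. By Eq. (13) and (P1), levels more than $M/2$ above $-\Lambda$ contribute $O(\rho/M)$ to either sum. There are $O(M\rho)$ other levels. For each of them Lemma 2 bounds both $\eta_j-\eta_j^I$ and $\zeta_j-\eta_j^{I_+}$ by $O(M^{-2})+o(1)$. Hence

$$X(\Lambda)=F(-\Lambda)+O(\rho/M)+o(\rho).$$

For fixed $\mu+\Lambda$, Eq. (14), (P1) and (P3) give $F(\mu)-F(-\Lambda)=O(\rho/r(\mu))+o(\rho)$. Since $|F|\le CM\rho$, dominated convergence yields

$$\int_IF(\mu)\,d\mu=2MX(\Lambda)+O(\rho\ln M)+o(\rho).\tag{16}$$

*The sum rule.* The traces of $P_IHP_I$ and of its square give

$$\sum_j(\delta_j-V_{jj})=0,\qquad \sum_j(2\epsilon_j\delta_j+\delta_j^2)=2\sum_j\epsilon_jV_{jj}+\|P_IVP_I\|_2^2 .$$

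Here the sums run over the window and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Integrating Eq. (15) term by term, we obtain the exact relation

$$\int_IF(\mu)\,d\mu=\sum_j\epsilon_j(\delta_j-V_{jj})=\frac12\Big[\|P_IVP_I\|_2^2-\sum_j\delta_j^2\Big].\tag{17}$$

The bracket is the defect in the Hoffman-Wielandt inequality [10]. Related identities occur in the theory of regularized traces [11]. By Eq. (14) and (P1), $\sum_j\delta_j^2=O(\rho)+o(\rho)$.

*Evaluation.* For $\epsilon_j\in I$, Eq. (12) gives

$$\sum_{\epsilon_k\in I}|V_{kj}|^2=\sum_{\epsilon_k<0}|V_{kj}|^2+O\big(r(\epsilon_j)^{-2}\big).$$

Integrated over $r$, Eq. (12) also gives $\sum_k\big||\epsilon_k|-\Lambda\big|\,|V_{kj}|^2\le CM$. Therefore

$$\sum_{\epsilon_k<0}|V_{kj}|^2=\tfrac12\langle j|V(1-H_0/\Lambda)V|j\rangle+O(M/\Lambda).$$

Up to a term of norm $O(1/\Lambda)$, the operator $\frac12V(1-H_0/\Lambda)V$ is of the type in (P3), with symbol $V\Gamma_\xi V$. Summing over $j$ and using (P1)–(P3), we find

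$$\|P_IVP_I\|_2^2=2M\rho\sigma^2+O(\rho)+o(\rho).\tag{18}$$

Equations (16)–(18) show that

$$\limsup_{\Lambda\to\infty}\Big|\frac{X}{\rho}-\frac{\sigma^2}{2}\Big|\le \frac{C\ln M}{M}.$$

Letting $M\to\infty$ proves Eq. (7).

## IV. One-dimensional bag model

Let $\Omega=(-a,a)$, so that $\rho=2a/\pi$, and choose $\alpha=\sigma_z$. For a solution of real energy $E$ obeying Eq. (2) at $x=-a$, the conserved current vanishes. Its two components then have a common modulus $u(x)$. Let $\theta(x)$ be their relative phase. The Dirac equation gives

$$\theta'=2E-\mathrm{tr}\,U-2\,\mathrm{Re}(U_{12}e^{-i\theta}),\qquad(\ln u)'=\mathrm{Im}(U_{12}e^{-i\theta}).\tag{19}$$

The boundary conditions fix $\theta(\pm a)$ modulo $2\pi$. The increment $\theta(a)-\theta(-a)$ increases strictly with $E$. The levels are therefore simple, and consecutive ones differ by $2\pi$ in this increment.

Since $\theta'=2E+O(1)$, integration by parts shows that the integral of $e^{-i\theta}$ against a smooth function, over any subinterval, is $O(1/|E|)$. It follows that $u^2=1/4a+O(1/|E|)$ for a normalized state, and that

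$$4a\epsilon_j=2\pi j+\mathrm{const}+\int\mathrm{tr}\,U\,dx+O(1/|j|),\tag{20}$$

$$\langle j|B_0|j\rangle=\frac1{4a}\int\mathrm{tr}\,B_0\,dx+O(1/|j|).\tag{21}$$

Equation (20) gives (P1) and (P2). By continuity its constant does not change as $U$ is deformed into $U+V$, which gives (P4). On levels near $-\Lambda$ the operator $p/\Lambda$ acts as $-\alpha+O(1/\Lambda)$, so Eq. (21) gives (P3). This proves Result 1 for $d=1$.

To separate the orders, replace $V$ by $\lambda V$ with complex $\lambda$. Let $g>0$ be the infimum of the level spacings, and take $|\lambda|\,\|V\|<g/4$. On the circle of radius $g/2$ about $\epsilon_j$, the resolvent of the operator $H_s$ of Lemma 2 has norm at most $4/g$. The circle thus encloses one eigenvalue $E(s)$, analytic in $\lambda$. Its projector $|\psi\rangle\langle\tilde\psi|$ has norm at most 2, and

$$E'(s)=\lambda\langle\tilde\psi|PVQ+QVP|\psi\rangle .$$

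We have $\|(H_0-\epsilon_j)\psi\|\le g\|\psi\|$, and likewise for $\tilde\psi$. Splitting both vectors as in Lemma 2 gives

$$|\eta_j(\lambda)-\zeta_j(\lambda)|\le C(1+\epsilon_j+\Lambda)^{-2}.$$

Hence $X(\Lambda)$ is analytic in the disc and bounded there uniformly in $\Lambda$. For real $\lambda$ it tends to $\lambda^2\rho\sigma^2/2$. By Vitali's theorem every Taylor coefficient converges to that of this limit. This proves Result 2.

For the CNT example $V=\lambda x$ we obtain

$$W'-W=\frac{\lambda^2a^3}{3\pi}\tag{22}$$

for every mass. We can check this against their massless calculation, in which $W'=0$. In their series for $W$, the term $-\lambda^2a^3\pi^{-5}(n+\frac12)^{-5}$ occurs $2n+1$ times. Thus

$$W=-\frac{2\lambda^2a^3}{\pi^5}\sum_{n\ge0}\big(n+\tfrac12\big)^{-4}=-\frac{\lambda^2a^3}{3\pi},$$

as required. CNT remark, on the basis of their Fig. 3, that the difference grows as $ma$ decreases. Equation (22) shows that the fully summed series have no such dependence.

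## V. Bag models in higher dimensions

For $d\ge2$ the Appendix proves (P1) and the local Weyl law

$$\mathrm{Tr}\,[B f(H_0+\Lambda)]=\rho\,\overline B\int f(E)\,dE+o(\rho),\tag{23}$$

for piecewise continuous $f$ of compact support. Properties (P2) and (P3) are special cases. Since $U$ is arbitrary, Eq. (23) also holds for $H_0+\lambda V$.

To prove (P4), set $\overline V=0$ and fix $\delta>0$. Let $G$ be a smooth step that rises from 0 to 1 on $[\delta,2\delta]$. The Hellmann-Feynman formula, Eq. (23) and dominated convergence give

$$\sum_k[G(\eta_k+\Lambda)-G(\epsilon_k+\Lambda)]=\int_0^1\mathrm{Tr}[VG'(H_0+\lambda V+\Lambda)]\,d\lambda=o(\rho).\tag{24}$$

Suppose that $\eta_j\ge\epsilon_j+2\delta$ for arbitrarily deep levels, and choose $\Lambda=-\epsilon_j$. Because the levels are ordered, every term on the left is nonnegative. Each of the $\delta\rho+o(\rho)$ levels with $0<\epsilon_k+\Lambda\le\delta$ contributes 1, which contradicts Eq. (24). Downward shifts are excluded in the same way. This completes the proof of Result 1.

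We turn to Result 3, with $I$ the window of Sec. III. A pair $(j,k)$ appears in Eq. (5) for a range of cutoffs of length $\epsilon_j-\epsilon_k$. Integration over the cutoff therefore cancels the denominator when both levels lie in $I$. Any other contributing pair straddles an end of $I$ and gives at most $|V_{kj}|^2$. By Eq. (12) and (P1) such pairs total $O(\rho)$. Hence

$$X^{(2)}_M=\frac{N}{4M}+O(\rho/M),\qquad N=\sum_{\epsilon_j,\epsilon_k\in I,\ \epsilon_j\ne\epsilon_k}|V_{kj}|^2 .\tag{25}$$

For $V=\phi$ we have $(\epsilon_k-\epsilon_j)\phi_{kj}=-i(\boldsymbol\alpha\cdot\nabla\phi)_{kj}$. Write $\nabla\phi=\mathbf b+\mathbf b'$, with $\mathbf b$ smooth and vanishing near the wall. Keep only the pairs with $|\epsilon_k-\epsilon_j|\le R$, and apply Eq. (12) to $\boldsymbol\alpha\cdot\mathbf b$. The triangle inequality gives

$$R\sqrt N\ge\|P_I\,\boldsymbol\alpha\cdot\mathbf b\,P_I\|_2-\|\boldsymbol\alpha\cdot\mathbf b'P_I\|_2-C\sqrt{M\rho}/R .$$

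Divide by $\sqrt{2M\rho}$, and let $\Lambda$ and then $M$ tend to infinity. By Eqs. (18) and (23) the right side tends to

$$\big(\overline{\mathbf b^2}/d\big)^{1/2}-\big(\overline{\mathbf b'^2}\big)^{1/2}-C/R .$$

This is positive if we first confine $\mathbf b'$ to a thin layer and then take $R$ large. With Eq. (25), the first part of Result 3 follows.

For the sphere it remains to show that degenerate pairs are negligible. A level with Dirac quantum number $\kappa$ and wave number $q=\sqrt{\epsilon^2-m^2}$ satisfies [12]

$$j_{n-1}(qa)=\tau j_n(qa),\qquad n=|\kappa| .\tag{26}$$

Here $j_n$ is the spherical Bessel function, $\tau=q/(\epsilon+m)$ for $\kappa<0$, and $\tau=-(\epsilon+m)/q$ for $\kappa>0$. The operator $z$ connects $\kappa$ only to $-\kappa$ and $\kappa\pm1$.

A level shared by $\kappa$ and $-\kappa$ would require $j_n(qa)=j_{n-1}(qa)=0$, which is impossible. Suppose that $n$ and $n+1$ share a level, with the same sign of $\kappa$. The recurrence $j_{n-1}+j_{n+1}=(2n+1)j_n/qa$ then gives $\tau+1/\tau=(2n+1)/qa$. Since $|\tau+1/\tau|=2|\epsilon|/q$, this means $|\epsilon|a=n+\frac12$.

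The window contains $O(M)$ such energies, and each of these coincidences involves $O(\Lambda)$ states. Thus $\|P_IVP_I\|_2^2-N=O(M\Lambda)=o(\rho)$. Equations (18) and (25), together with $\int_\Omega z^2d^3x=4\pi a^5/15$, give Eq. (9).

## VI. Summary and discussions

Disregarding the Pauli principle changes the energy of a confined Dirac sea by $\frac12\rho\sigma^2+o(\rho)$, at any coupling strength. The mass and the binding potential drop out. In one dimension the prescription is exact if and only if $\sigma=0$, and otherwise it fails at second order only. In the spherical bag the failure anticipated by CNT does occur, and it grows as $\Lambda^2$.

The formula has a simple interpretation. Method II lets the counted particles enter the levels below $-\Lambda$, so the cutoff acts as a second Fermi surface. The quantity $\frac12\rho\sigma^2$ is the magnitude of the Thomas-Fermi response energy of that surface.

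Neither method is preferable for all perturbations. For a pure gauge vector potential the exact levels do not move. Then $W'=0$ and $W=-X$, so the $\mathbf A^2$ term of Eq. (8) is a violation of gauge invariance by method I. This extends Solomon's observation [5] to every dimension and coupling strength, with an explicit coefficient.

For an electrostatic potential the situation is reversed. Since $[H_0,\phi]$ is bounded, a deep level contributes $O(|\epsilon_j|^{-3})$ to the second-order term of $W$. In three dimensions that term grows at most as $\ln\Lambda$, as expected from charge renormalization. The quadratic divergence in Eq. (9) therefore belongs to method II.

For $d\ge2$ we have determined only the leading term of $X$. We have not decided which individual orders above the second fail there, or whether a smaller discrepancy remains when $\sigma=0$.

## Appendix

We prove (P1) and Eq. (23) for $d\ge2$ by adapting the standard wave-equation method of Duistermaat and Guillemin [13] and Ivrii [14]. Three known facts are used.

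(i) Almost every billiard trajectory is *regular*: it meets the wall only transversally, and finitely often in any finite time [7].

(ii) Under assumption 2, the number of Dirichlet or Neumann eigenvalues of $-\nabla^2$ below $\Lambda^2$ is $c_0\Lambda^d+c_1\Lambda^{d-1}+o(\Lambda^{d-1})$, with Weyl's constant $c_0$ [14].

(iii) Wave front sets of solutions propagate along regular billiard trajectories. This is classical for the Dirichlet and Neumann wave equations. For the Dirac equation it follows from Taylor's decoupling theorem [15], which applies to blocks of the principal symbol with disjoint spectra.

To check (iii) for our boundary condition, note that near a transversal reflection the theorem splits the system into an incident and a reflected block. Each has size $D/2$ and scalar principal part. The normal current $\psi^\dagger\boldsymbol\alpha\cdot\mathbf n\,\psi$ is definite on each block, whereas it vanishes on the $D/2$-dimensional space defined by Eq. (2). That space is thus complementary to each block. The boundary condition is therefore elliptic for either wave in terms of the other, which is Taylor's condition for reflection of regularity.

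*Comparison with the Laplacian.* Extend $\mathbf n$ to a smooth vector field in $\Omega$, and put $\Theta=\exp(-i\pi\boldsymbol\alpha\cdot\mathbf n/4)$. On the wall $\Theta\mathcal B\Theta^\dagger=\beta$. Let $L$ be $-\nabla^2$ with Neumann conditions on the $\beta=1$ components and Dirichlet conditions on the others. The unitary matrix $\Theta$ maps the domain of $H_0$ onto that of $\sqrt L$.

Put $P'=1(|\sqrt L-\Lambda|\le R)$. For $R\ge2c$, Lemma 1 and its adjoint give

$$\big\|(1-P')\,\Theta\,1\big(\big||H_0|-\Lambda\big|\le c\big)\big\|\le C/R .\tag{A1}$$

For large fixed $R$, the map $P'\Theta$ is thus injective on the range of the last projector. By (ii) the rank of $P'$ is $O(\rho)$. This proves (P1).

*Short times.* Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and let $3t_0$ be the distance from its support to the wall. Let $f(E)=\int\hat f(t)e^{-itE}dt$ with $\hat f\in C_c^\infty$. Let $G_\Xi$ be the projector in $L^2(\mathbb R^d)$ on momenta with direction in a set $\Xi$. Define

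$$Z(f;\chi,\Xi)=\sum_jf(\epsilon_j+\Lambda)\langle j|\chi G_\Xi\chi B|j\rangle .$$

The norms of $(\boldsymbol\alpha\cdot\mathbf p+\Lambda)\chi|j\rangle$ and $B|j\rangle$ are at most $C(1+|\epsilon_j+\Lambda|)$. By (P1), inserting the free projector $1(|\boldsymbol\alpha\cdot\mathbf p+\Lambda|\le R)$ next to $G_\Xi$ costs $O(\rho/R)$. Expanding that projector in plane waves gives

$$Z=\int_\Xi d\xi\int_{-R}^R\frac{(\Lambda+w)^{d-1}dw}{(2\pi)^d}\int dt\,\hat f(t)\sum_s\langle B^\dagger\chi e_s|e^{-it(H_0+\Lambda)}\chi e_s\rangle+O(\rho/R).\tag{A2}$$

Here $e_s=u_se^{i(\Lambda+w)\xi\cdot x}$, and the $u_s$ are an orthonormal basis of the range of $\Gamma_\xi$.

For $|t|<2t_0$ the wave has not reached the wall. Geometrical optics then gives the sum over $s$ as $e^{itw}\gamma(t,\xi)+O(1/\Lambda)$. The function $\gamma$ is smooth in $t$, and $\gamma(0,\xi)=\int\chi^2\,\mathrm{tr}(\Gamma_\xi B)\,dx$. Let $\Lambda$ and then $R$ tend to infinity. For $\hat f$ supported in $|t|<2t_0$ we obtain

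$$Z/\rho\to\overline{\chi^2\,1_\Xi\,B}\ \int f\,dE .\tag{A3}$$

*Long times.* Now let $\hat f$ be supported in $t_0\le|t|\le t_1$, and fix $\delta>0$. By (i) and assumption 2, all of $\mathrm{supp}\,\chi\times S^{d-1}$ but measure $\delta$ lies in a compact set of initial data that are regular and nonperiodic for $|t|\le t_1$.

Write $\chi^2=\sum_l\chi_l^2$ with small supports, and divide the directions into small sets $\Xi$. Call a cell $\mathrm{supp}\,\chi_l\times\Xi$ good if it meets that compact set. If the cells are small enough, each good cell has a neighbourhood whose trajectories are regular and lie outside it for $t_0\le|t|\le t_1$.

Let $\mathcal A$ be a pseudodifferential cutoff supported in this neighbourhood and equal to 1 near the cell. By (iii), $\mathcal Ae^{-itH_0}\mathcal A$ maps $L^2$ into smooth functions, and so it is compact. Since $\chi_le_s$ tends weakly to zero, the matrix element in Eq. (A2) tends to zero. Each good cell therefore contributes $o(\rho)$.

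For the other cells, majorize $|f|$ by a Schwartz function whose transform is supported in $|t|<2t_0$. The Cauchy-Schwarz inequality and Eq. (A3) with $B=1$ bound their total by $C\sqrt\delta\,\rho+o(\rho)$. Since $\delta$ is arbitrary, long times contribute $o(\rho)$.

Splitting a general $\hat f\in C_c^\infty$ into the two kinds proves Eq. (23) with $\chi^2B$ in place of $B$.

*The boundary layer.* The last two steps apply equally to $L$, with $\cos(t\sqrt L)$ as the propagator. This is the interior part of the proof of (ii), and it gives $\mathrm{Tr}(\chi^2P')=4R\rho\,\overline{\chi^2}+o(\rho)$. By (ii) itself, $\mathrm{Tr}\,P'=4R\rho+o(\rho)$. Subtracting, and using Eq. (A1), we find

$$\sum_{|\epsilon_j+\Lambda|\le c}\langle j|1-\chi^2|j\rangle\le 8R\rho\,\big(1-\overline{\chi^2}\big)+C_c\,\rho/R^2+o(\rho).$$

Choose $R$ large, and then $\chi$ equal to 1 outside a thin layer. The right side becomes an arbitrarily small multiple of $\rho$. By the Cauchy-Schwarz inequality, with (P1) controlling the tails of $f$, the same is true of $\mathrm{Tr}[(1-\chi^2)Bf(H_0+\Lambda)]$.

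Equation (23) thus holds whenever $\hat f\in C_c^\infty$. Such $f$ are dense in the Schwartz space, so (P1) extends the result to continuous $f$ of compact support. The case $B=1$ shows that a short interval about a jump of $f$ contains only a small multiple of $\rho$ levels. This covers piecewise continuous $f$ and completes the proof.
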